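\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\EX}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dd}{\,\mathrm d}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\title{The Baras--Goldstein threshold\\for a Brownian singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the heat equation in $\R^N$, $N\ge3$, with the potential $\lambda|x-\xi_t|^{-2}$, where $\xi$ is a Brownian motion with generator $\rho\Delta$. A deterministic coupling $\lambda_c$ separates almost sure global existence from almost sure instantaneous complete blow-up. We prove that $\lambda_c=(1+\rho)(N-2)^2/4$ whenever $\rho\le\sqrt2(N-1)/(N-2)^2$. This covers standard Brownian motion in dimensions three, four and five. The formula has a limited range: it fails for strong noise in every dimension, and for every fixed noise in high dimension. As $\rho\to\infty$, the ratio $\lambda_c/(1+\rho)$ increases to $\frac N2(\sqrt{N-1}-1)^2$, which exceeds the Hardy constant. The exact value comes from a three-body Hardy inequality at the critical two-body coupling, and the strong-noise constant from the thick points of the Brownian path. We also obtain a discrete Baras--Goldstein theorem for a singularity that performs a random walk.
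\end{abstract}

\section{Introduction and main results}

Diffusion and an inverse-square attraction compete on equal terms at every length scale, so the outcome is decided by a constant. Baras and Goldstein \cite{BG} proved that
\[
 \partial_tu=\Delta u+\frac{\lambda}{|x|^2}u,\qquad x\in\R^N,\quad N\ge3,
\]
has positive solutions when $0\le\lambda\le A_N=(N-2)^2/4$, and none when $\lambda>A_N$. In the second case the solutions with truncated potentials tend to infinity at every point and every positive time. The number $A_N$ is the best constant in Hardy's inequality.

The theorem has been carried over to general stationary potentials \cite{CM,KLVW}, to the Heisenberg group \cite{GZ} and to fractional Laplacians \cite{BGJP}. Lizama \cite{Liz} recently proved a lattice version, in which the threshold under mesh refinement is the discrete Hardy constant. That constant lies below $A_N$ from dimension nine on. Thus the critical coupling can detect the structure of the singularity at arbitrarily small scales.

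The same issue arises when the singular point moves along a curve $\xi$. Chern, Hwang, Takahashi and Yanagida \cite{CHTY} showed that the threshold remains $A_N$ if $\xi$ is H\"older continuous with exponent greater than $1/2$. Okada and Yanagida \cite{OY} considered fractional Brownian paths. For Hurst index below $1/2$ they obtained solutions for singularities stronger than the inverse square. Brownian motion is the borderline case. It scales like the equation, so it acts on all scales with the same strength. To our knowledge, its critical coupling has not been determined in any dimension or for any diffusivity.

We find this coupling exactly for weak noise, prove that the resulting formula breaks down at a finite noise strength, and compute the leading behavior for strong noise.

\subsection{The equation and its threshold}

Fix $N\ge3$ and $\rho>0$. Let $\xi$ be a Brownian motion in $\R^N$ with generator $\rho\Delta$ and $\xi_0=0$. Standard Brownian motion corresponds to $\rho=1/2$. For $\lambda\ge0$ and for each path separately, consider
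\begin{equation}\label{eq:main}
 \partial_tu=\Delta u+Vu,\qquad V(t,x)=\frac{\lambda}{|x-\xi_t|^2}.
\end{equation}
A \emph{positive solution} on a time interval is a function $u>0$ a.e.\ such that $u$ and $Vu$ are locally integrable and \eqref{eq:main} holds in distributions. No growth condition is imposed. A \emph{datum} is a bounded, compactly supported function $f\ge0$ with $\int f>0$. A solution on $(0,\infty)$ has datum $f$ if $u,Vu\in L^1_{\rm loc}([0,\infty)\times\R^N)$ and
\begin{equation}\label{eq:weak}
 -\iint u\,(\partial_t+\Delta)\varphi=\iint Vu\varphi+\int f\varphi(0,\cdot)
 \qquad\bigl(\varphi\in C_c^\infty([0,\infty)\times\R^N)\bigr).
\end{equation}
We write $u_n$ for the solution with datum $f$ and potential $\min\{V,n\}$ that is bounded on finite time intervals. These solutions increase with $n$.

The first result shows that the Baras--Goldstein alternative survives, with a threshold that does not depend on the path.

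\begin{theorem}\label{thm:threshold}
There is a deterministic number $\lambda_c=\lambda_c(N,\rho)\in[(1+\rho)A_N,\infty)$ such that the following statements hold almost surely.
\begin{enumerate}
\item If $\lambda<\lambda_c$ or $\lambda=(1+\rho)A_N$, then for every datum $f$ the limit of $u_n$ is a positive solution on $(0,\infty)$ with datum $f$.
\item If $\lambda>\lambda_c$, then $u_n(t,x)\to\infty$ for every datum, every $t>0$ and every $x$. Moreover, \eqref{eq:main} has no positive solution on any time interval.
\end{enumerate}
\end{theorem}

\subsection{The exact value for weak noise}

\begin{theorem}\label{thm:exact}
If $\ 0<\rho\le\sqrt2\,(N-1)/(N-2)^2$, then
\begin{equation}\label{eq:exact}
 \lambda_c(N,\rho)=(1+\rho)\frac{(N-2)^2}{4}.
\end{equation}
In this range, almost surely, positive solutions exist if and only if $\lambda\le(1+\rho)A_N$.
\end{theorem}

For example, a standard Brownian singularity in $\R^3$ has critical coupling $3/8$, against $1/4$ for a stationary one. The theorem covers $\rho=1/2$ for $N\le5$ and $\rho=1$ for $N\le4$.

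The value \eqref{eq:exact} is the threshold for the mean of $u(t,\xi_t+\cdot)$, which solves the Baras--Goldstein equation with $(1+\rho)\Delta$ in place of $\Delta$. This gives the existence statement. The difficulty is the converse, because a random variable with infinite mean may be finite almost surely. We show that almost sure finiteness implies a finite moment of some small positive order. We also prove a three-body Hardy inequality that bounds the second moment at exactly the coupling \eqref{eq:exact}. If $\lambda_c$ were larger, interpolation between these two moments would contradict the classical theorem.

\subsection{The transition to strong noise}

The restriction on $\rho$ in Theorem~\ref{thm:exact} cannot be removed. Put
\begin{equation}\label{eq:Astar}
 w_N=(\sqrt{N-1}-1)^2,\qquad A_N^*=\frac N2\,w_N=A_N+\frac{w_N^2}{4}.
\end{equation}
The two expressions for $A_N^*$ agree because $(N-2-w_N)^2=4w_N$.

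\begin{theorem}\label{thm:transition}
\begin{enumerate}
\item For every $N\ge3$, the ratio $\lambda_c(N,\rho)/(1+\rho)$ is nondecreasing in $\rho$, and
\[
 \lim_{\rho\to\infty}\frac{\lambda_c(N,\rho)}{1+\rho}=A_N^*>A_N .
\]
\item For every $\rho>0$,
\[
 \liminf_{N\to\infty}\frac{\lambda_c(N,\rho)}{(1+\rho)A_N}>1 .
\]
\end{enumerate}
Consequently there is a number $\rho_N$ such that \eqref{eq:exact} holds for $\rho<\rho_N$ and fails for $\rho>\rho_N$. It satisfies $\sqrt2(N-1)/(N-2)^2\le\rho_N<\infty$, and $\rho_N\to0$ as $N\to\infty$.
\end{theorem}

For $\rho>\rho_N$ there is therefore an interval of couplings in which a global solution exists almost surely, although its mean is infinite at every positive time. In dimension three the theorem confines $\lambda_c/(1+\rho)$ to $[0.25,\,0.2574]$ for all $\rho$. We do not determine $\rho_N$, the exact value of $\lambda_c$ for $\rho\ge\rho_N$, or the behavior at $\lambda=\lambda_c$ when \eqref{eq:exact} fails.

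The closest results we know concern the random walk pinning model, in which a lattice walk is rewarded for meeting a second, frozen walk. For simple walks in dimension at least three, its almost sure and averaged critical points differ \cite{BS,BT}. For certain heavy-tailed walks they agree when the noise is weak \cite{BLL}. Two of our tools come from the theory of pinning: second moments to prove equality of critical points \cite{Alex}, and fractional moments to separate them \cite{DGLT}. The expression of moments through many-particle operators is standard for moving catalysts \cite{GH}. In those models the interaction has a smallest scale and the question concerns long times. Here blow-up is produced by infinitely many small scales in an arbitrarily short time, and the arguments have to be scale invariant.

\subsection{Relation to the lattice evolution}

Let $C(N)$ be the best constant in the nearest-neighbor Hardy inequality on $\Z^N$, with weight $|x|^{-2}$, for functions vanishing at the origin. Alpay and Lizama proved that $C(N)=A_N$ exactly when $3\le N\le8$; see \cite{Alp,LizLow} and the account in \cite{Liz}.

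Let $\Delta_h$ be the discrete Laplacian on $h\Z^N$, and let $\xi^h$ be the random walk from $0$ with generator $\rho\Delta_h$. Fix a nonzero, nonnegative $f\in C_c(\R^N\setminus\{0\})$. Let $u_h$ solve
\[
 \partial_tu_h=\Delta_hu_h+\lambda|x-\xi^h_t|^{-2}u_h\quad(x\ne\xi^h_t),
 \qquad u_h(t,\xi^h_t)=0,
\]
with the samples of $f$ as initial values. When the walk jumps, the value at its new site is erased. For $\rho=0$ this is the equation studied in \cite{Liz}.

\begin{corollary}\label{cor:lattice}
Fix $t>0$ and put $m_h=h^N\sum_{|x-\xi^h_t|<1}u_h(t,x)$. If $\lambda\le(1+\rho)C(N)$, then $\sup_{h\le1}\E m_h<\infty$. If $\lambda>\lambda_c$, then $m_h\to\infty$ in probability as $h\downarrow0$. For $3\le N\le8$ and $\rho\le\sqrt2(N-1)/(N-2)^2$, these two cases exhaust all couplings.
\end{corollary}

Section~\ref{sec:threshold} constructs the threshold. Section~\ref{sec:exact} proves the three-body inequality and Theorem~\ref{thm:exact}. The upper and lower bounds in Theorem~\ref{thm:transition} occupy Sections~\ref{sec:thick} and~\ref{sec:fractional}. Section~\ref{sec:lattice} treats the lattice.

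\section{The path integral and the deterministic threshold}\label{sec:threshold}

\subsection{Normalization}

In Sections~\ref{sec:threshold}--\ref{sec:fractional} we multiply time by $1+\rho$ and write
\[
 \kappa=\frac{\rho}{1+\rho},\qquad \ell=\frac{\lambda}{1+\rho},\qquad p=\frac{N-2}{2}.
\]
The equation becomes $\partial_tu=(1-\kappa)\Delta u+\ell|x-\xi_t|^{-2}u$, and $\xi$ has generator $\kappa\Delta$. Let $X$ be an independent Brownian motion from $0$ with generator $(1-\kappa)\Delta$. We write $\E,\PP$ for averages over $\xi$, and $\EX$ for the average over $X$ with $\xi$ fixed. For $y\in\R^N$ put
\[
 Y_s=y+X_s-\xi_s,\qquad S_t=\int_0^t|Y_s|^{-2}\dd s .
\]
By the Feynman--Kac formula and monotone convergence, $u=\lim u_n$ satisfies
\begin{equation}\label{eq:FK}
 \int u(t,x)\,g(x-\xi_t)\dd x=\int f(y)\,\EX\bigl[e^{\ell S_t}g(Y_t)\bigr]\dd y
 \qquad(g\ge0).
\end{equation}
With $B_R$ the ball of radius $R$ about the origin, define
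\[
 Z_\ell(R,t)=\frac1{|B_R|}\int_{B_R}\EX\bigl[e^{\ell S_t}\bigr]\dd y,
 \qquad
 Z_\ell[g]=\frac1{|B_1|}\int_{B_1}\EX\bigl[e^{\ell S_1}g(Y_1)\bigr]\dd y,
\]
and $Z_\ell=Z_\ell(1,1)$. These are lower semicontinuous functions of $\xi$ when $g$ is continuous. The definitions also make sense for $\kappa=1$, where $X=0$.

Under the joint law, $Y$ has generator $\Delta$. Hardy's inequality makes $e^{t(\Delta+U)}$ an $L^2$ contraction for every bounded $U\le A_N|y|^{-2}$. Together with the blow-up theorem of Baras and Goldstein, this gives
\begin{equation}\label{eq:mean}
 \E Z_{A_N}[g]\le|B_1|^{-1/2}\norm g_2,
 \qquad
 \E Z_\ell[\one_{B_1}]=\infty\quad(\ell>A_N).
\end{equation}

\subsection{Translations of the path}

A translation of $\xi$ with finite energy can be absorbed by $X$, at the price of an arbitrarily small increase of the coupling.

\begin{lemma}\label{lem:shift}
Let $\kappa<1$, $q>1$, and let $\eta\in H^1([0,t];\R^N)$ with $\eta_0=0$. For every continuous path $\xi$,
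\[
 Z_\ell(R,t)(\xi+\eta)\le Z_{q\ell}(R,t)(\xi)^{1/q}
 \exp\frac{\norm{\dot\eta}_2^2}{4(1-\kappa)(q-1)} .
\]
\end{lemma}
\begin{proof}
Replacing $\xi$ by $\xi+\eta$ has the same effect as replacing $X$ by $X-\eta$. By the Cameron--Martin theorem, this inserts the density
\[
 \exp\Bigl(-\frac1{2(1-\kappa)}\int_0^t\dot\eta\cdot\mathrm dX-\frac{\norm{\dot\eta}_2^2}{4(1-\kappa)}\Bigr).
\]
Its norm in $L^{q/(q-1)}$ is the exponential in the statement. Apply H\"older's inequality.
\end{proof}

We use two facts about Wiener measure; see \cite[Sections~2.5 and~4.3]{Bog}. A measurable function invariant under all the translations of Lemma~\ref{lem:shift} is almost surely constant. Also, by Borell's isoperimetric inequality, if a closed set $A$ of paths has $\PP(A)\ge1/2$, then
\begin{equation}\label{eq:borell}
 \PP\bigl(\xi\notin A+\{\eta:\ \eta_0=0,\ \norm{\dot\eta}_2\le s\}\bigr)\le e^{-s^2/(4\kappa)} .
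\end{equation}

\begin{proposition}\label{prop:lc}
For $0<\kappa<1$ there is $\ell_c=\ell_c(\kappa)\in[A_N,\infty]$ with the following properties.
\begin{enumerate}
\item For all $R,t>0$, almost surely, $Z_\ell(R,t)$ is finite for $\ell<\ell_c$ and infinite for $\ell>\ell_c$.
\item If $\ell<\ell_c$, then $\E Z_\ell^\theta<\infty$ for some $\theta\in(0,1)$.
\item Let $g_\beta(y)=\min\{1,|y|^{-\beta}\}$ with $\beta>0$. If $Z_\ell[g_\beta]<\infty$ almost surely, then $\ell\le\ell_c$.
\item If $\kappa<\kappa'\le1$ and $\ell<\ell_c(\kappa)$, then the variable $Z_\ell(R,t)$ with parameter $\kappa'$ is almost surely finite. In particular, $\ell_c$ is nondecreasing in $\kappa$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:shift}, the quantity $\sup\{\ell:Z_\ell(R,t)<\infty\}$ is invariant under translations. It is therefore almost surely a constant $\Lambda(R,t)$. This constant is nonincreasing in $R$ and in $t$. By Brownian scaling it depends only on $R^2/t$. These properties force it to be independent of $R$ and $t$, which proves (i).

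For (ii), choose $q>1$ with $q\ell<\ell_c$, and then $M$ with $\PP(Z_{q\ell}\le M)\ge1/2$. Lemma~\ref{lem:shift} and \eqref{eq:borell} give $\PP(Z_\ell>M^{1/q}e^{Cs^2})\le e^{-s^2/(4\kappa)}$ for all $s>0$. Hence $Z_\ell$ has a polynomially decaying tail.

For (iii), H\"older's inequality gives
\[
 Z_{\ell/q}\le Z_\ell[g_\beta]^{1/q}\,Z_0\bigl[g_\beta^{-1/(q-1)}\bigr]^{1-1/q}.
\]
The last factor is a polynomial moment of a Gaussian vector, so it is finite for every path. Let $q\downarrow1$. Taking $\beta=N$ and using \eqref{eq:mean}, we also obtain $\ell_c\ge A_N$.

For (iv), write the Brownian motion with generator $\kappa'\Delta$ as $\xi+\xi'$, with independent summands and with $\xi$ of generator $\kappa\Delta$. Averaging the variable with parameter $\kappa'$ over $\xi'$ gives the variable with parameter $\kappa$. A nonnegative variable with finite conditional expectation is almost surely finite.
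\end{proof}

\subsection{Existence and complete blow-up}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Set $\lambda_c=(1+\rho)\ell_c$. Its finiteness is proved in Proposition~\ref{prop:upper} below.

If $\ell<\ell_c$, then \eqref{eq:FK} with $g=1$ and Proposition~\ref{prop:lc}(i) show that $\int u(t,x)\dd x$ is bounded on bounded time intervals. If $\ell=A_N$, the $L^2$ contraction gives
\[
 \E\int_0^T\int_{B_R}u(t,\xi_t+y)\dd y\dd t\le T|B_R|^{1/2}\norm f_2 .
\]
In both cases $u\in L^1_{\rm loc}([0,\infty)\times\R^N)$ almost surely. By monotonicity in $\ell$ and $f$, one null set serves for all couplings and data. The weak formulation for $u_n$, tested with $\varphi\ge0$, now bounds $\min\{V,n\}u_n$ in $L^1_{\rm loc}$. Monotone convergence gives \eqref{eq:weak}, and $u$ is positive because it dominates the free heat flow. This proves (i).

Almost surely, for all rational $0\le s<t$ and all $\ell'>\ell_c$, the variable $Z_{\ell'}(1,t-s)$ is infinite on the path $\xi_{s+\cdot}-\xi_s$. Fix such a path and let $\ell>\ell_c$. Start the truncated evolutions from a datum at any time $t_0\ge0$, and fix $t_1>t_0$ and $z\in\R^N$. Choose $q>1$ with $\ell/q>\ell_c$, and rational numbers $t_0<s<t<t_1$ with
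\begin{equation}\label{eq:short}
 t-s<(q-1)(t_1-t).
\end{equation}
The functions $u_n(s,\cdot)$ are bounded below by a positive constant on $\xi_s+B_1$. Let $G(y)$ be the free heat kernel from $\xi_t+y$ to $z$ in time $t_1-t$. Discarding the potential after time $t$, we get
\[
 u(t_1,z)\ge c\int_{B_1}\EX\bigl[e^{\ell S_{t-s}}G(Y_{t-s})\bigr]\dd y,
\]
where $Y$ and $S$ refer to the shifted path. Condition \eqref{eq:short} makes $\int_{B_1}\EX[G(Y_{t-s})^{-1/(q-1)}]\dd y$ finite. If $u(t_1,z)$ were finite, H\"older's inequality would give $Z_{\ell/q}(1,t-s)<\infty$. Hence $u(t_1,z)=\infty$.

Finally, suppose that $v$ is a positive solution on some interval. Let $P_t$ be the free heat semigroup. Mollify $v$, apply the maximum principle on balls, and let the radius tend to infinity. Removing the mollification by Fatou's lemma gives, for almost every $t_0$ and almost everywhere after time $t_0$,
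\[
 v(t)\ge P_{t-t_0}v(t_0)+\int_{t_0}^tP_{t-s}\bigl(\ell|\cdot-\xi_s|^{-2}v(s)\bigr)\dd s .
\]
Iteration shows that $v$ dominates all the truncated solutions started at $t_0$ from a datum $f\le v(t_0)$. They diverge, which is a contradiction.
\end{proof}

\section{A three-body Hardy inequality and the exact threshold}\label{sec:exact}

The second moment of the solution describes two diffusing particles attracted to one moving center. Their positions $y_1,y_2$ relative to the center have generator $(1+\rho)^{-1}\mathcal L$, where
\[
 \mathcal L=\Delta_1+\Delta_2+\rho\,(\nabla_1+\nabla_2)^2 .
\]
We need a Hardy inequality for $\mathcal L$ in which each attraction has its full critical strength. For many-particle Hardy inequalities with equal masses, see \cite{HHLT}.

\subsection{The inequality}

Removing the two critical ground states leaves two planar radial variables. Hardy's inequality fails for each of them separately, but a joint inequality holds.

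\begin{lemma}\label{lem:quadrant}
For real $\psi\in C_c^\infty((0,\infty)^2)$,
\[
 \iint|\nabla\psi|^2\,r_1r_2\dd r_1\dd r_2\ge\frac14\iint\psi^2\dd r_1\dd r_2 .
\]
\end{lemma}
\begin{proof}
Put $D=\sum_{i=1}^2(\partial_i^2+r_i^{-1}\partial_i)$, $H=r_1^2+r_2^2+\frac23r_1r_2$ and $z=r_1/r_2+r_2/r_1\ge2$. Then
\[
 H=r_1r_2\bigl(z+\tfrac23\bigr),\qquad DH=8+\tfrac23z,\qquad
 |\nabla H|^2=4r_1r_2\bigl(\tfrac{10}9z+\tfrac43\bigr).
\]
For $G=H^{-1/2}$ it follows that
\[
 -r_1r_2\frac{DG}{G}=\frac{3z^2+8z-12}{(3z+2)^2}
 =\frac14+\frac{(z-2)(3z+26)}{4(3z+2)^2}\ge\frac14 .
\]
Multiply by $\psi^2$ and integrate by parts, using $\nabla G\cdot\nabla(\psi^2/G)\le|\nabla\psi|^2$.
\end{proof}

This gain, combined with the angular energy, absorbs the interaction caused by the motion of the center.

\begin{proposition}\label{prop:threebody}
If $0\le\rho\le\sqrt2(N-1)/(N-2)^2$, then every real $\Psi\in H^1(\R^{2N})$ satisfies
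\begin{equation}\label{eq:threebody}
 \int|\nabla_1\Psi|^2+|\nabla_2\Psi|^2+\rho|(\nabla_1+\nabla_2)\Psi|^2
 \ge(1+\rho)A_N\int\Bigl(\frac1{|y_1|^2}+\frac1{|y_2|^2}\Bigr)\Psi^2 .
\end{equation}
\end{proposition}
\begin{proof}
Since $N\ge3$, we may assume by density that $\Psi\in C_c^\infty((\R^N\setminus\{0\})^2)$. Write $y_i=r_i\omega_i$ with $|\omega_i|=1$, and $\Psi=\Phi\psi$ with $\Phi=(r_1r_2)^{-p}$. As $p^2=A_N$,
\[
 \frac{\mathcal L\Phi}{\Phi}=-(1+\rho)A_N\bigl(r_1^{-2}+r_2^{-2}\bigr)
 +2\rho A_N\frac{\omega_1\cdot\omega_2}{r_1r_2}.
\]
Apply the ground-state identity for $\mathcal L$ and discard the term $\rho\int\Phi^2|(\nabla_1+\nabla_2)\psi|^2$. The left side of \eqref{eq:threebody} minus the right side is then at least
\begin{equation}\label{eq:difference}
 \int\Bigl(|\nabla_1\psi|^2+|\nabla_2\psi|^2
 -2\rho A_N\frac{\omega_1\cdot\omega_2}{r_1r_2}\psi^2\Bigr)
 r_1r_2\dd r_1\dd r_2\dd\omega_1\dd\omega_2 .
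\end{equation}
For fixed $(r_1,r_2)$, let $a$ and $b_i$ be the norms of $\psi$ and $\nabla_{\omega_i}\psi$ in $L^2(\mathbb S^{N-1}\times\mathbb S^{N-1})$, and put $b=\min\{b_1,b_2\}$. In either variable, $\omega_1\cdot\omega_2$ is a spherical harmonic with eigenvalue $N-1$ and gradient of length at most one. Integration by parts on the corresponding sphere gives
\[
 \Bigl|\iint(\omega_1\cdot\omega_2)\,\psi^2\dd\omega_1\dd\omega_2\Bigr|\le\frac{2ab}{N-1}.
\]
The angular energy in \eqref{eq:difference} has density $b_1^2r_2/r_1+b_2^2r_1/r_2\ge2b^2$ with respect to $\mathrm dr_1\,\mathrm dr_2$. Lemma~\ref{lem:quadrant} bounds the radial energy. Hence \eqref{eq:difference} is at least
\[
 \iint\Bigl(\frac{a^2}4+2b^2-\frac{\rho(N-2)^2}{N-1}\,ab\Bigr)\dd r_1\dd r_2 .
\]
This is nonnegative because $a^2/4+2b^2\ge\sqrt2\,ab$.
\end{proof}

\subsection{Interpolation between moments}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
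Write $\widetilde Z_\ell=Z_\ell[\one_{B_1}]\le Z_\ell$, and put $\chi=\one_{B_1\times B_1}$ and $U_n=\min\{A_N|y|^{-2},n\}$. Using two independent copies of $X$, we have
\[
 |B_1|^2\,\E\widetilde Z_{A_N}^2
 =\lim_{n\to\infty}\Bigl\langle\chi,\ \exp\bigl((1+\rho)^{-1}\mathcal L+U_n(y_1)+U_n(y_2)\bigr)\chi\Bigr\rangle .
\]
By Proposition~\ref{prop:threebody} the selfadjoint operator in the exponent is nonpositive. Thus $\E\widetilde Z_{A_N}^2\le1$.

Suppose that $\ell_c>A_N$, and choose $\ell\in(A_N,\ell_c)$. Proposition~\ref{prop:lc}(ii) gives $\theta\in(0,1)$ with $\E\widetilde Z_\ell^\theta<\infty$. Put $\ell'=\frac\theta2\ell+(1-\frac\theta2)A_N>A_N$. For each path, H\"older's inequality gives $\widetilde Z_{\ell'}\le\widetilde Z_\ell^{\theta/2}\widetilde Z_{A_N}^{1-\theta/2}$. Therefore
\[
 \E\widetilde Z_{\ell'}\le\bigl(\E\widetilde Z_\ell^{\theta}\bigr)^{1/2}
 \bigl(\E\widetilde Z_{A_N}^{2-\theta}\bigr)^{1/2}<\infty,
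\]
contrary to \eqref{eq:mean}. Hence $\ell_c=A_N$. The last assertion follows from Theorem~\ref{thm:threshold}.
\end{proof}

\section{Thick points and an upper bound}\label{sec:thick}

At $\kappa=1$ the diffusing particle is frozen. Blow-up is then caused by points $y$ near which $\xi$ lingers on every scale. We construct such points by a second-moment argument on a tree of time intervals, in the spirit of the theory of thick points \cite{DPRZ}.

We begin with the cost of leaving a point slowly through one large range of scales.

\begin{lemma}\label{lem:slow}
Let $W$ be a Brownian motion in $\R^N$ from $0$ with generator $\Delta$. Let $0<w<N-2$ and $0<\eps<1/3$. For all large $K$, the event
\begin{equation}\label{eq:slow}
 \sup_{s\le K^2}|W_s|\le K,\qquad
 \int_0^{K^2/4}\frac{\mathrm ds}{(|W_s|+3)^2}\ge\frac{1-3\eps}{w}\log K
\end{equation}
has probability at least $K^{-(N-2-w)^2/(4w)}$.
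\end{lemma}
\begin{proof}
Put $\gamma=(N-2-w)^2/4$. Choose $A$ with $(1-\eps)(\gamma+\pi^2/(4A^2))<\gamma$, and set $M=3e^A/\eps$. With a fixed positive probability, $|W|$ reaches $M$ before time $1$. From that moment, use the clock $\int|W|^{-2}$. In this clock $\log|W|$ is a Brownian motion with drift $N-2$ and variance $2$ per unit time.

Require it to stay within $A$ of the line $\log M+ws$ until clock time $s_0=(1-\eps)w^{-1}\log K$. Girsanov's formula and the first Dirichlet eigenvalue of $(-A,A)$ show that this has probability at least $c\exp(-(\gamma+\pi^2/(4A^2))s_0)$, with $c>0$ independent of $K$.

During this period $3/\eps\le|W|\le Me^AK^{1-\eps}$. The real time elapsed is therefore $o(K^2)$, and the integral in \eqref{eq:slow} is at least $(1+\eps)^{-2}s_0\ge(1-3\eps)w^{-1}\log K$. Afterwards $W$ stays within $K/2$ of its current position for a time $K^2$ with a fixed positive probability. By the choice of $A$, the product of the three probabilities exceeds $K^{-\gamma/w}$ for large $K$.
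\end{proof}

\begin{proposition}\label{prop:upper}
For every $\kappa\in(0,1)$, one has $\ell_c(\kappa)\le A_N^*$.
\end{proposition}
\begin{proof}
Let $\ell>A_N^*$. By Proposition~\ref{prop:lc}(iv), it suffices to show that $\PP(Z_\ell(3,1)=\infty)>0$ for $\kappa=1$. Choose $w\in(w_N,N-2)$ and $\eps\in(0,1/3)$ with
\begin{equation}\label{eq:choice}
 2\ell(1-3\eps)>Nw .
\end{equation}
Since $w>w_N$, we have $(N-2-w)^2<4w$. Fix a large even integer $K$, and put $m=K^2/2$ and $\varpi=K^{-(N-2-w)^2/(2w)}$. Then $m\varpi>1$.

\emph{Step 1: the tree.} Start from $[0,1]$. Divide each interval into $K^2$ equal parts and keep the middle $m$ as its children. An interval $I$ of generation $n$ has ancestors $[0,1]=I_0\supset\dots\supset I_n=I$, with $|I_j|=K^{-2j}$.

For $j<n$, the set $I_j\setminus I_{j+1}$ has two components. On each, read the increments of $\xi$ outwards from the adjacent endpoint of $I_{j+1}$, and rescale time by $K^{2(j+1)}$ and space by $K^{j+1}$. This gives two independent Brownian paths, each of duration between $K^2/4$ and $K^2$. Condition $j$ requires both to satisfy \eqref{eq:slow}, with the supremum taken over their duration. Condition $n$ requires the oscillation of $\xi$ on $I$ to be at most $K^{-n}$. These $n+1$ conditions are independent, and each has probability at least $\varpi$ when $K$ is large. Let $G_I$ be their intersection.

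\emph{Step 2: some $G_I$ occurs.} Suppose that $I\ne I'$ have their last common ancestor in generation $j$. Discard condition $j$ for $I$ and conditions $0,\dots,j$ for $I'$. The remaining conditions involve disjoint sets of increments. Hence
\[
 \PP(G_I\cap G_{I'})\le\varpi^{-j-2}\,\PP(G_I)\PP(G_{I'}).
\]
This bound also holds for $I=I'$, with $j=n$. The variable $m^{-n}\sum_I\one_{G_I}/\PP(G_I)$ therefore has mean one and second moment at most $\varpi^{-2}\sum_{j\ge0}(m\varpi)^{-j}<\infty$. So $\PP(\bigcup_IG_I)$ is bounded below uniformly in $n$. With positive probability, some $G_I$ occurs in infinitely many generations.

\emph{Step 3: divergence.} Suppose that $G_I$ occurs in generation $n$. Fix $t\in I$ and let $|y-\xi_t|<K^{-n}$. The values of $\xi$ at the endpoints of $I_j$ lie within $K^{-n}+\sum_{i=j}^nK^{-i}\le3K^{-j}$ of $y$. In particular $y\in B_3$. Summing the integrals in \eqref{eq:slow} over the $2n$ components gives
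\[
 \int_0^1|y-\xi_s|^{-2}\dd s\ge\frac{2n(1-3\eps)}{w}\log K .
\]
Thus $Z_\ell(3,1)\ge3^{-N}K^{n(2\ell(1-3\eps)/w-N)}$. By \eqref{eq:choice}, this tends to infinity with $n$.
\end{proof}

\section{Fractional moments and lower bounds}\label{sec:fractional}

We now construct solutions beyond the threshold of the mean. The inequality $(\sum a_i)^\theta\le\sum a_i^\theta$, valid for $0<\theta<1$, allows us to split the mass into pieces and follow them separately. By scale invariance, it is enough to control one splitting.

\subsection{A one-step criterion}

Fix $\ell>0$, $\theta\in(0,1)$ and $\beta\in(0,N)$. A \emph{shell measure} is a finite positive measure carried by $\{r\le|y|\le2r\}$ for some $r>0$. Write
\[
 \norm\mu=\int|y|^{-\beta}\mu(\mathrm dy),\qquad \EX_\mu=\int\mu(\mathrm dy)\,\EX .
\]
We restrict $X$ and $\xi$ to paths that are locally H\"older continuous with exponent $2/5$, a set of full measure.

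A \emph{step} is a countable partition $(\Omega_i)$ of the triples $(y,X,\xi)$ with $1\le|y|\le2$, together with stopping times $\tau_i$ of $\xi$. We require that $\Omega_i$ depend only on $y$ and on the two paths up to time $\tau_i$. We also require constants $r_0,T_0>0$ such that $\tau_i\le T_0$, and $|Y_s|\ge r_0$ on $\Omega_i$ for $s\le\tau_i$. A step turns a measure $\mu$ on $\{1\le|y|\le2\}$ into the random measures
\[
 \mu_i(\cdot)=\EX_\mu\bigl[e^{\ell S_{\tau_i}};\ \Omega_i,\ Y_{\tau_i}\in\cdot\,\bigr].
\]

\begin{lemma}\label{lem:step}
Suppose that there is a step such that, for every finite positive measure $\mu$ on $\{1\le|y|\le2\}$, all the $\mu_i$ are shell measures and
\begin{equation}\label{eq:contraction}
 \sum_i\E\norm{\mu_i}^\theta\le\tfrac12\norm\mu^\theta .
\end{equation}
Then $\ell\le\ell_c$.
\end{lemma}
\begin{proof}
Brownian scaling preserves $S$, so it provides a step satisfying \eqref{eq:contraction} on every shell. Put $U=\min\{\ell|y|^{-2},n\}$ and
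\[
 \mathcal Z_T(\mu,\xi)=\EX_\mu\Bigl[e^{\int_0^TU(Y_s)\dd s}g_\beta(Y_T)\Bigr],
 \qquad
 M_n=\sup\frac{\E\,\mathcal Z_T(\mu,\xi)^\theta}{\norm\mu^\theta}.
\]
The supremum is over $T\in[0,1]$ and nonzero deterministic shell measures. It is finite by Jensen's inequality, since $e^{T\Delta}g_\beta\le Cg_\beta\le C|y|^{-\beta}$ for $T\le1$.

Apply the step to a shell measure of inner radius $r$. On the events $\Omega_i$ with $\tau_i>T$, we have $T\le T_0r^2$ and $|Y_s|\ge r_0r$ up to time $T$. Their total contribution to $\mathcal Z_T$ is at most $C_0\norm\mu$, where $C_0=e^{\ell T_0/r_0^2}(2/r_0)^\beta$. On the other events, use the Markov property of $X$ at the time $\tau_i$, which is fixed once $\xi$ is given. We obtain
\[
 \mathcal Z_T(\mu,\xi)\le C_0\norm\mu+\sum_i\one_{\{\tau_i\le T\}}\,
 \mathcal Z_{T-\tau_i}\bigl(\mu_i,\xi_{\tau_i+\cdot}-\xi_{\tau_i}\bigr).
\]
Both $\mu_i$ and $\tau_i$ are determined by $\xi$ up to time $\tau_i$. Raise the inequality to the power $\theta$ and use the strong Markov property of $\xi$. This gives $M_n\le C_0^\theta+M_n/2$, and hence $M_n\le2C_0^\theta$ for all $n$.

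Let $n\to\infty$ and decompose Lebesgue measure on $B_1$ into dyadic shells. Then
\[
 \E\,Z_\ell[g_\beta]^\theta\le C\sum_{j\ge0}2^{-j(N-\beta)\theta}<\infty .
\]
Proposition~\ref{prop:lc}(iii) completes the proof.
\end{proof}

\subsection{Stopping on a countable set of times}

An exit time takes a continuum of values, so it cannot be used to index the pieces. The next lemma supplies a substitute.

\begin{lemma}\label{lem:grid}
Let $\delta,T_0>0$. There are a countable set $\mathcal T\subset(0,T_0]$ and a stopping rule $\varsigma$ with values in $\mathcal T$, defined on locally $2/5$-H\"older paths $R$, such that $|R_s-R_0|\le2\delta$ for $s\le\varsigma$.

Suppose that $R$ is a Brownian motion in $\R^d$ with generator $\sigma\Delta$, or the modulus of one, and that $\sigma T_0\le\delta^2$. Then, for $t<T_0$, the probability of $\{\varsigma=t\}$ is at most a number $\pi_t$ independent of the starting point, and
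\[
 \sum_{t\in\mathcal T,\ t<T_0}\pi_t^\theta\le C\exp\Bigl(-\frac{c\,\delta^2}{\sigma T_0}\Bigr),
\]
where $C,c>0$ depend only on $d$ and $\theta$.
\end{lemma}
\begin{proof}
For $k\ge0$, let $t_k$ be the first time at which $|R_s-R_0|=(2-2^{-k})\delta$. Let $\hat t_k$ be the least multiple of $8^{-k}T_0$ that is at least $t_k$, with $\hat t_k=\infty$ if $t_k=\infty$. Define
\[
 k_*=\min\{k:\hat t_k\le t_{k+1}\},\qquad \varsigma=\min\{\hat t_{k_*},T_0\}.
\]
If $k_*\ge k\ge1$, then $R$ moves by at least $2^{-k}\delta$ within a time $8^{1-k}T_0$ after $t_{k-1}$. H\"older continuity prevents this from happening for all $k$, so $k_*<\infty$. The event $\{k_*=k,\ \hat t_k\le t\}$ is determined by the path up to time $t$. Thus $\varsigma$ is a stopping rule, and $\varsigma\le t_{k_*+1}$ gives the bound on the displacement.

In the Brownian case, the strong Markov property and the maximal inequality bound the probability of $\{k_*\ge k\}$ by
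\[
 a_k=2d\exp\Bigl(-\frac{2^k\delta^2}{32d\sigma T_0}\Bigr)\qquad(k\ge1).
\]
If $k_*=0$, then $\varsigma=T_0$. We may therefore take $\pi_t$ to be the sum of the $a_k$ over those $k\ge1$ for which $t\in8^{-k}T_0\Z$. Then $\sum\pi_t^\theta\le\sum_{k\ge1}8^ka_k^\theta$, which satisfies the stated bound.
\end{proof}

\subsection{Strong noise}

When $X$ is slow, a small piece of mass moves relative to the singularity almost as a single point. Taking the power $\theta$ then multiplies the coupling by $\theta$, while splitting into $m$ pieces costs $m^{1-\theta}$. The best balance reproduces the constant of Section~\ref{sec:thick}.

\begin{proposition}\label{prop:strong}
If $0<\ell<A_N^*$, then $\ell\le\ell_c(\kappa)$ for all $\kappa$ sufficiently close to $1$.
\end{proposition}
\begin{proof}
\emph{Step 1: exponents.} Choose $\ell_1\in(\ell,A_N^*)$ and $\eps\in(0,1/3]$ so that $\ell(1-\eps)^{-2}\le\kappa\ell_1$ for all $\kappa$ near $1$. We also assume $\kappa\ge1/2$. Put
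\[
 \theta=1-\frac{w_N}{N},\qquad \nu=\sqrt{A_N-\theta\ell_1}.
\]
By \eqref{eq:Astar}, $\theta A_N^*=A_N-w_N^2/4$, so $2\nu>w_N$. Fix $\alpha$ with
\[
 p-\nu<\alpha<p+\nu-w_N,
\]
and set $\beta=\alpha/\theta$. Then $0<\beta<N$, since $p+\nu<N$. For $1\le|z|\le2$ put
\[
 F_t=\exp\Bigl(\kappa\theta\ell_1\int_0^t|z-\xi_s|^{-2}\dd s\Bigr).
\]
By It\^o's formula, $F_t|z-\xi_t|^{-a}$ is a positive supermartingale whenever $a(N-2-a)\ge\theta\ell_1$, that is, whenever $|a-p|\le\nu$. Its initial value is at most one.

\emph{Step 2: the step.} Let $r\in(0,1)$ and $T_0>0$, and put $\delta=\eps r/3$. Partition $\{1\le|y|\le2\}$ into at most $Cr^{-N}$ cells $Q$ of diameter at most $\delta$. Here and below $C$ does not depend on $r$, $T_0$ or $\kappa$. For each cell choose $z\in Q$, and let $\tau_Q$ be the first time at which $|z-\xi|=r$. Apply the rule $\varsigma$ of Lemma~\ref{lem:grid} to $X$. The step consists of the events
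\[
 \Omega_{Q,*}=\{y\in Q,\ \tau_Q\le\varsigma\},\qquad
 \Omega_{Q,t}=\{y\in Q,\ \varsigma=t<\tau_Q\}\quad(t\in\mathcal T),
\]
with the times $\min\{\tau_Q,T_0\}$ and $t$, respectively. Up to these times,
\[
 |Y_s-(z-\xi_s)|\le3\delta\le\eps|z-\xi_s| .
\]
Hence the resulting measures are shell measures, $|Y_s|\ge r/2$, and $e^{\theta\ell S_s}\le F_s$.

\emph{Step 3: the three contributions.} Optional stopping with $a=p+\nu$ gives $\E[F_{\tau_Q};\tau_Q<\infty]\le r^{p+\nu}$. Therefore
\[
 \E\norm{\mu_{Q,*}}^\theta\le C\mu(Q)^\theta\,r^{p+\nu-\alpha}.
\]
For $t<T_0$, the supermartingale with $a=\alpha$ gives
\[
 \E\norm{\mu_{Q,t}}^\theta\le C\mu(Q)^\theta\pi_t^\theta,
\]
where Lemma~\ref{lem:grid} is used with $\sigma=1-\kappa$.

For $t=T_0$, choose $\alpha_0\in(p-\nu,\alpha)$ and $q>1$ with $\alpha_0(N-2-q\alpha_0)\ge\theta\ell_1$. Then $(F_t|z-\xi_t|^{-\alpha_0})^q$ is also a supermartingale. With $q'=q/(q-1)$, H\"older's inequality yields $\E\norm{\mu_{Q,T_0}}^\theta\le C\mu(Q)^\theta\,e(r,T_0)$, where
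\[
 e(r,T_0)=\sup_{z,\ \kappa\ge1/2}
 \Bigl(\E\max\{|z-\xi_{T_0}|,r\}^{-(\alpha-\alpha_0)q'}\Bigr)^{1/q'} .
\]
For fixed $r$ this tends to zero as $T_0\to\infty$, because the density of $\xi_{T_0}$ is at most $CT_0^{-N/2}$.

\emph{Step 4: contraction.} By concavity, $\sum_Q\mu(Q)^\theta\le Cr^{-N(1-\theta)}\norm\mu^\theta=Cr^{-w_N}\norm\mu^\theta$. The left side of \eqref{eq:contraction} is thus at most
\[
 Cr^{-w_N}\Bigl(r^{p+\nu-\alpha}+e(r,T_0)+e^{-c\delta^2/((1-\kappa)T_0)}\Bigr)\norm\mu^\theta
\]
once $(1-\kappa)T_0\le\delta^2$. Since $p+\nu-\alpha>w_N$, we obtain \eqref{eq:contraction} by taking first $r$ small, then $T_0$ large, and finally $\kappa$ close to $1$. Apply Lemma~\ref{lem:step}.
\end{proof}

\subsection{High dimension}

In high dimension, the paths that dominate the mean keep an almost constant distance from the singularity over many relaxation times. On such paths the potential is nearly quadratic, and a fractional moment can be computed.

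\begin{proposition}\label{prop:high}
For every $\kappa\in(0,1)$ there is $\eps>0$ such that $\ell_c(\kappa)\ge A_N+\eps N^2$ for all large $N$.
\end{proposition}
\begin{proof}
Take $\theta=1/2$, $\beta=p$, $\ell=A_N+\eps N^2$ and $T_0=L/N$. The numbers $\delta\in(0,1/9]$, $L\ge1$ and $\eps\in(0,1/2]$ will be chosen independently of $N$. We assume $N\ge6$ and $T_0\le\delta^2$. In this proof $C$ and $c$ are absolute constants.

Partition $[1,2]$ into at most $2/\delta$ intervals $J$ of length at most $\delta$. Apply the rule $\varsigma$ of Lemma~\ref{lem:grid} to $|Y|$. The step consists of the events $\Omega_{J,t}=\{|y|\in J,\ \varsigma=t\}$, with the deterministic times $t\in\mathcal T$. If $r\in J$, then $||Y_s|-r|\le3\delta$ on $\Omega_{J,t}$ for $s\le t$. So the measures $\mu_{J,t}$ are shell measures, and $|Y_s|\ge1/2$.

\emph{Step 1: early stopping.} Under the joint law of $(X,\xi)$, consider the local martingale $e^{A_NS_t}|Y_t|^{-p}|y|^p$. It is bounded up to time $\varsigma$. Weighting by it changes the radial generator of $Y$ into $\partial_r^2+r^{-1}\partial_r$, that of the modulus of a planar Brownian motion. Lemma~\ref{lem:grid} thus applies with $d=2$ and $\sigma=1$, whatever the value of $N$. Since $(\ell-A_N)S_t\le4\eps LN$, we get $\E\norm{\mu_{J,t}}\le e^{4\eps LN}\pi_t\norm\mu$ for $t<T_0$. By Jensen's inequality,
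\begin{equation}\label{eq:early}
 \sum_{t<T_0}\E\norm{\mu_{J,t}}^{1/2}
 \le C\exp\Bigl(N\Bigl[2\eps L-\frac{c\,\delta^2}{L}\Bigr]\Bigr)\norm\mu^{1/2}.
\end{equation}

\emph{Step 2: reduction to a quadratic potential.} On $\Omega_{J,T_0}$, the identity $1/v=2-v+(1-v)^2/v$ gives
\[
 \frac1{|Y_s|^2}\le\frac{2+C\delta^2}{r^2}-\frac{|Y_s|^2}{r^4}.
\]
Also $|Y_{T_0}|^{-p}\le e^{CN\delta}|y|^{-p}$. Put $k=\sqrt\ell/r^2$ and $x=kT_0$, so that $L/12\le x\le L$. Let $X_j,\xi_j$, for $j\ge1$, be the coefficients of $X,\xi$ against the orthonormal functions $\sqrt{2/T_0}\cos(\pi js/T_0)$ on $[0,T_0]$. Bessel's inequality gives $\int_0^{T_0}|Y|^2\ge\sum_{j\ge1}|X_j-\xi_j|^2$ for every $y$. Hence
\begin{equation}\label{eq:quadratic}
 \norm{\mu_{J,T_0}}\le\norm\mu\,e^{CN\delta+(2+C\delta^2)\sqrt\ell\,x}\,\Xi,
 \qquad
 \Xi=\EX\exp\Bigl(-k^2\sum_{j\ge1}|X_j-\xi_j|^2\Bigr).
\end{equation}

\emph{Step 3: the Gaussian computation.} Integration by parts shows that all coordinates of the $X_j$ and $\xi_j$ are independent centered Gaussians. Their variances are $2(1-\kappa)T_0^2/(\pi j)^2$ and $2\kappa T_0^2/(\pi j)^2$, respectively. With $b_j=4x^2/(\pi j)^2$, we obtain
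\[
 \E\,\Xi^{1/2}=\prod_{j\ge1}\frac{(1+(1-\kappa)b_j)^{N/4}}{(1+(1-\kappa/2)b_j)^{N/2}} .
\]
The product $\prod_j(1+z^2/(\pi j)^2)=z^{-1}\sinh z$ lies between $e^z/(1+2z)$ and $e^z$. Therefore
\[
 \E\,\Xi^{1/2}\le(1+4x)^{N/2}e^{-N(1/2+\Gamma)x},
 \qquad
 \Gamma=\sqrt{1-\kappa/2}-\frac{1+\sqrt{1-\kappa}}{2}.
\]
Strict concavity of the square root gives $\Gamma>0$. Since $\sqrt\ell\le N(1+2\eps)/2$, inequality \eqref{eq:quadratic} yields
\begin{equation}\label{eq:late}
 \E\norm{\mu_{J,T_0}}^{1/2}\le
 \exp\Bigl(N\bigl[C\delta+C(\delta^2+\eps)x-\Gamma x+\tfrac12\log(1+4x)\bigr]\Bigr)\norm\mu^{1/2}.
\end{equation}

\emph{Step 4: contraction.} Choose $\delta$, and an upper bound for $\eps$, so that $C(\delta^2+\eps)\le\Gamma/2$. Next choose $L$ so that the bracket in \eqref{eq:late} is at most $-1$ for all $x\ge L/12$. Finally decrease $\eps$ until the bracket in \eqref{eq:early} is negative. After summation over $J$, both coefficients tend to zero as $N\to\infty$. Lemma~\ref{lem:step} applies for all large $N$.
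\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transition}]
Recall that $\lambda_c/(1+\rho)=\ell_c(\kappa)$ and that $\kappa$ increases to $1$ with $\rho$. Part (i) follows from Propositions~\ref{prop:lc}(iv), \ref{prop:upper} and~\ref{prop:strong}. Part (ii) is Proposition~\ref{prop:high}. Define $\rho_N=\sup\{\rho:\lambda_c=(1+\rho)A_N\}$. Its stated properties follow from (i), (ii) and Theorem~\ref{thm:exact}.
\end{proof}

\section{Consequences for the lattice equation}\label{sec:lattice}

We return to the original time variable. The discrete Hardy inequality controls the mean of the lattice solution, while continuum blow-up passes to the lattice by lower semicontinuity.

\begin{proof}[Proof of Corollary~\ref{cor:lattice}]
Let $X^h$ be an independent walk from $0$ with generator $\Delta_h$, and put $Y^h=y+X^h-\xi^h$. The Feynman--Kac formula gives
\begin{equation}\label{eq:lattice}
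 m_h=h^N\sum_{y\in h\Z^N}f(y)\,\EX\Bigl[e^{\lambda\int_0^t|Y^h_s|^{-2}\dd s};\
 Y^h_s\ne0\text{ for }s\le t,\ |Y^h_t|<1\Bigr].
\end{equation}
Under the joint law, $Y^h$ has generator $(1+\rho)\Delta_h$. Thus $\E m_h$ is the mass in $B_1$, at time $(1+\rho)t$, of the lattice solution with a stationary singularity and coupling $\lambda/(1+\rho)$. If this coupling is at most $C(N)$, that evolution is a contraction in $\ell^2(h\Z^N\setminus\{0\},h^N)$; see \cite[Theorem~1.1]{Liz}. The Cauchy--Schwarz inequality bounds $\E m_h$ uniformly in $h\le1$.

Now let $\lambda>\lambda_c$, and take any sequence $h\downarrow0$. By Donsker's theorem and the Skorokhod representation, we may assume that $X^h$ and $\xi^h$ converge almost surely, uniformly on $[0,t]$, to independent Brownian motions $X$ and $\xi$ with generators $\Delta$ and $\rho\Delta$. Write the sum in \eqref{eq:lattice} as an integral over cells. For almost every $(y,X,\xi)$, the limiting path $y+X-\xi$ avoids the origin, so the exponential converges. Fatou's lemma and \eqref{eq:FK} give
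\[
 \liminf_{h\downarrow0}m_h\ge\int_{|x-\xi_t|<1}\lim_{n\to\infty}u_n(t,x)\dd x=\infty
\]
almost surely, by Theorem~\ref{thm:threshold}(ii). Hence $m_h\to\infty$ in probability. The last assertion follows from Theorem~\ref{thm:exact} and the equality $C(N)=A_N$ for $3\le N\le8$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Alex} K.~S. Alexander, The effect of disorder on polymer depinning transitions, \emph{Comm. Math. Phys.} 279 (2008), 117--146.
\bibitem{Alp} N. Alpay, Sharp discrete Hardy constants in low dimensions, arXiv:2610.05421.
\bibitem{BG} P. Baras and J.~A. Goldstein, The heat equation with a singular potential, \emph{Trans. Amer. Math. Soc.} 284 (1984), 121--139.
\bibitem{BLL} Q. Berger, H. Lacoin and A. Legrand, The random walk pinning model I and II, preprints, 2025.
\bibitem{BT} Q. Berger and F.~L. Toninelli, On the critical point of the random walk pinning model in dimension $d=3$, \emph{Electron. J. Probab.} 15 (2010), 654--683.
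\bibitem{BS} M. Birkner and R. Sun, Annealed vs quenched critical points for a random walk pinning model, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 46 (2010), 414--441.
\bibitem{Bog} V.~I. Bogachev, \emph{Gaussian Measures}, American Mathematical Society, 1998.
\bibitem{BGJP} K. Bogdan, T. Grzywny, T. Jakubowski and D. Pilarczyk, Fractional Laplacian with Hardy potential, \emph{Comm. Partial Differential Equations} 44 (2019), 20--50.
\bibitem{CM} X. Cabr\'e and Y. Martel, Existence versus explosion instantan\'ee pour des \'equations de la chaleur lin\'eaires avec potentiel singulier, \emph{C. R. Acad. Sci. Paris S\'er. I} 329 (1999), 973--978.
\bibitem{CHTY} J.-L. Chern, G. Hwang, J. Takahashi and E. Yanagida, On the evolution equation with a dynamic Hardy-type potential, \emph{J. Evol. Equ.} 21 (2021), 2141--2165.
\bibitem{DPRZ} A. Dembo, Y. Peres, J. Rosen and O. Zeitouni, Thick points for spatial Brownian motion: multifractal analysis of occupation measure, \emph{Ann. Probab.} 28 (2000), 1--35.
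\bibitem{DGLT} B. Derrida, G. Giacomin, H. Lacoin and F.~L. Toninelli, Fractional moment bounds and disorder relevance for pinning models, \emph{Comm. Math. Phys.} 287 (2009), 867--887.
\bibitem{GH} J. G\"artner and M. Heydenreich, Annealed asymptotics for the parabolic Anderson model with a moving catalyst, \emph{Stochastic Process. Appl.} 116 (2006), 1511--1529.
\bibitem{GZ} J.~A. Goldstein and Q.~S. Zhang, On a degenerate heat equation with a singular potential, \emph{J. Funct. Anal.} 186 (2001), 342--359.
\bibitem{HHLT} M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, A. Laptev and J. Tidblom, Many-particle Hardy inequalities, \emph{J. Lond. Math. Soc.} 77 (2008), 99--114.
\bibitem{KLVW} M. Keller, D. Lenz, H. Vogt and R. Wojciechowski, Note on basic features of large time behaviour of heat kernels, \emph{J. Reine Angew. Math.} 708 (2015), 73--95.
\bibitem{LizLow} C. Lizama, Sharp discrete Hardy constants in dimensions three and four and strict upper bounds from dimension nine, arXiv:2608.30831.
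\bibitem{Liz} C. Lizama, A discrete Baras--Goldstein theorem and the sharp lattice Hardy threshold, arXiv:2611.35379.
\bibitem{OY} I. Okada and E. Yanagida, Probabilistic approach to the heat equation with a dynamic Hardy-type potential, \emph{Stochastic Process. Appl.} 145 (2022), 204--225.
\end{thebibliography}
\end{document}
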